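\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\maG}{\mathcal G}
\newcommand{\maE}{\mathcal E}
\newcommand{\maD}{\mathcal D}
\newcommand{\smooth}{\mathcal C^{\infty}}
\newcommand{\smoothing}{\Psi^{-\infty}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\wf}{\mathrm{wf}}
\newcommand{\Sing}{\mathrm{SS}}
\newcommand{\Ad}{\operatorname{Ad}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{eg}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theo}[definition]{Theorem}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{cor}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Propagation of singularities on compact groupoids from a single fiber}
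\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dave and Kunzinger showed that the vector representation of a compact Lie groupoid with surjective anchor is a morphism of singularity structures, and that it intertwines the dynamics on the groupoid with the dynamics on the base. We give a short proof. The vector representation restricts an operator on one closed manifold to the functions invariant under a compact group, and its local symbol is obtained by setting the fiber variables equal to zero.
\end{abstract}

\maketitle

\section{Introduction}

A pseudo-differential operator on a Lie groupoid $\maG$ acts along the fibers of the domain map and also, through the vector representation $\pi$, on the manifold $M$ of units. A first order operator therefore gives rise to two evolution equations, and one would like to compare the singularities of their solutions. Dave and Kunzinger \cite{DK} make this comparison for compact groupoids with surjective anchor. They attach singularity structures to $\maG$ and $M$ and show that $\pi$ defines a morphism between them \cite[Theorem 5.3]{DK}. This morphism acts on symbols and wavefront sets through the anchor \cite[Lemma 5.4]{DK}, and it is equivariant for the two evolutions \cite[Theorem 6.4]{DK}. These statements together form the main application of their theory. We prove all three, as Theorems \ref{morphism}, \ref{wavefront} and \ref{equivariance}, without using any result of \cite{DK}.

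Most of the work lies in the first statement: $\pi(P)$ must be a classical pseudo-differential operator, and $\pi$ must satisfy tame estimates. The proof in \cite{DK} constructs a bounded $*$-representation and an elliptic operator in its range, and appeals to the Sobolev scales of \cite{LN} and to a commutator criterion. It then uses Fourier integral operators to obtain classicality, and a density argument to find the symbol. The shortest published route to classicality that we know is the push-forward of conormal distributions of Androulidakis and Skandalis \cite[\S1.3.2]{AS}, applied to $r\times d:\maG\to M\times M$. It works with oscillatory integrals for the kernels and a Taylor expansion of the symbol in the fiber covariable. It does not address tameness or dynamics.

We work instead on a single fiber $N$ of the domain map. This is a closed manifold on which a compact isotropy group $K$ acts, and
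\[
\pi(P)=LPJ,
\]
where $J$ pulls functions back to $N$ and $L$ averages over $K$. If $P$ has local symbol $p(y,z,\eta,\zeta)$, with $z$ along the $K$-orbits, then Fourier inversion shows that $\pi(P)$ has local symbol $p(y,0,\eta,0)$. There is no expansion to justify, and classicality and the principal symbol are read off together. Tameness holds because $J$ and $L$ are bounded on Sobolev spaces. Equivariance holds because $B\mapsto LBJ$ is multiplicative on all invariant operators, including $e^{itD}$. Apart from the basic calculus on a closed manifold, we need only the classical theorem of Egorov, which serves, as in \cite{DK}, to define the dynamics.

The ingredients are familiar, and our contribution is to observe that they suffice. The description of transitive groupoids by principal bundles is classical \cite{Mackenzie}. Testing an operator on plane waves goes back at least to \cite{Hormander65}, and Lemma \ref{descent} should be regarded as folklore. Restrictions of invariant operators to isotypical components are studied, for example, in \cite{BCN}. The few short arguments adapted from \cite{DK} and \cite{AS} are marked where they occur. For noncompact groupoids, which we do not treat, the operator $e^{itD}$ is analyzed in \cite{LV}.

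\section{Analytic basics}

Here we recall the definitions of \cite{DK} and two facts about evolution equations. Manifolds are Hausdorff and have no boundary, pseudo-differential operators are classical, and $\sigma$ denotes the principal symbol. Constants $C$ may depend on the indices of the norms.

\subsection{Singularity structures}

Let $X$ and $Y$ be Fr\'echet spaces graded by increasing seminorms $\|\cdot\|_n$. A smooth map $\phi:X\to Y$ is \emph{tame of degree} $j\in\ZZ$ if, for some exponent $\kappa$, one has $\|\phi(x)\|_n\le C\|x\|^{\kappa}_{n+j}$ for all large $n$. For linear maps, scaling shows that we may take $\kappa=1$. The map is \emph{regular} if it is tame of every degree.

\begin{definition}
A \emph{singularity structure} $(A,X,Y)$ consists of a filtered algebra $A$, a graded Fr\'echet bimodule $X$ and a graded Fr\'echet left module $Y$. Each element of $A_m$, $m\ge0$, is required to act boundedly from $\|\cdot\|_{n+m}$ to $\|\cdot\|_n$ for all $n$.\footnote{This is how we read \cite[Definition 2.1]{DK}. Already in Example \ref{manifold} the constants depend on $n$, and operators of negative order give no gain on $X$.} For a tame map $\phi:X\to Y$ put $(\phi\cdot a)(x)=\phi(xa)$ and
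\[
\WF(\phi)=\{\sigma(a)\mid a\in A_0,\ \phi\cdot a\text{ is regular}\}\subseteq A_0/A_{-1}.
\]
A \emph{direct morphism} $\alpha:(A,X,Y)\to(A',X',Y')$ consists of a morphism of filtered algebras $\alpha^a:A\to A'$, a tame linear $A$-bimodule map $\alpha^r:X\to X'$, and a tame linear $A$-module map $\alpha^l:Y'\to Y$. For $\phi:X'\to Y'$ we set $\alpha^*\phi=\alpha^l\circ\phi\circ\alpha^r$.
\end{definition}

\begin{eg}\label{manifold}
On a closed Riemannian manifold $Z$ let $\Lambda=(1+\Delta)^{1/2}$. For functions $f$ and smoothing operators $T$ put
\[
\|f\|_n=\|\Lambda^nf\|_{L^2},\qquad
\|T\|_{j,l}=\|\Lambda^jT\Lambda^l\|_{\mathrm{HS}},\qquad
\|T\|_n=\sum_{\substack{j+l\le n\\ j,l\ge-n}}\|T\|_{j,l}.
\]
This gives the structure $\Sing(Z)=(\Psi^\infty(Z),\smoothing(Z),\smooth(Z))$. A distribution $u$ defines the map $\Theta_u(T)=Tu$.
\end{eg}

Call an operator between closed manifolds \emph{Sobolev bounded} if it is bounded on $H^j$ for every $j\in\ZZ$. Since $\|T\|_{j,l}$ is the Hilbert--Schmidt norm of $T:H^{-l}\to H^j$, Sobolev bounded operators $B,B'$ satisfy
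\begin{equation}\label{ideal}
\|BTB'\|_{j,l}\le C\|T\|_{j,l},\qquad\text{hence}\qquad \|BTB'\|_n\le C\|T\|_n .
\end{equation}
In particular, different metrics give equivalent gradings.

\subsection{Propagators}

A \emph{propagator} for $D\in\Psi^1(Z)$ is a one-parameter group $U_t=e^{itD}$ of continuous operators on $\smooth(Z)$ such that $\partial_tU_tv=iDU_tv$ in $\smooth(Z)$ for all $v$. By the group law, this derivative also equals $iU_tDv$. The next lemma is the usual uniqueness argument, which also underlies \cite[Theorem 6.4]{DK}.

\begin{lem}\label{unique}
Let $D\in\Psi^1(Z)$ and $D'\in\Psi^1(Z')$ have propagators $U_t$ and $U'_t$. If $B:\smooth(Z')\to\smooth(Z)$ is continuous and linear and $DB=BD'$, then $U_tB=BU'_t$. In particular, propagators are unique.
\end{lem}

\begin{proof}
By the Banach--Steinhaus theorem the $U_t$ are equicontinuous for bounded $t$, so the product rule applies. It gives $\partial_s(U_{t-s}BU'_sv)=0$. Compare $s=0$ and $s=t$.
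\end{proof}

We quote the following classical result; see \cite[Chapter 7, \S\S7--8]{Taylor}.

\begin{theo}[Well-posedness and Egorov's theorem]\label{egorov}
Let $Z$ be closed and let $D\in\Psi^1(Z)$ have real principal symbol. Then $D$ has a Sobolev bounded propagator $U_t$. For $P\in\Psi^m(Z)$ the operator $U_tPU_{-t}$ lies in $\Psi^m(Z)$, and its principal symbol is $\sigma(P)$ composed with the time $t$ Hamiltonian flow of $\sigma(D)$.
\end{theo}

\section{Descent along a submersion}

The following lemma is the only symbol computation in the paper.

\begin{lem}\label{descent}
Let $\rho:N\to M$ be a surjective submersion of closed manifolds. Suppose that $P\in\Psi^m(N)$ and that $Q$ is an operator on $\smooth(M)$ with $\rho^*Q=P\rho^*$. Then $Q\in\Psi^m(M)$, and
\[
\sigma(Q)(\eta)=\sigma(P)(\eta\circ T_g\rho)\qquad(g\in N,\ \ 0\ne\eta\in T^*_{\rho(g)}M).
\]
\end{lem}

\begin{proof}
Choose coordinates $(y,z)\in\Omega\times W$ centered at $g$ in which $\rho(y,z)=y$. Let $\Omega'\Subset\Omega$ be a neighborhood of $0$, and let $\theta\in\smooth_c(\Omega\times W)$ equal $1$ near $\overline{\Omega'}\times\{0\}$. For $f\in\smooth(M)$ and $y\in\Omega'$,
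\[
Qf(y)=P(\theta\,\rho^*f)(y,0)+P\big((1-\theta)\rho^*f\big)(y,0).
\]
The kernel of $P$ is smooth off the diagonal. Integrating it over the compact fibers of $\rho$ shows that the second term is given by a smooth kernel on $\Omega'\times M$.

For the first term, consider the local symbol of $P\theta$,
\[
p(y,z,\eta,\zeta)=e^{-i(y\cdot\eta+z\cdot\zeta)}P\big(\theta\,e^{i(y\cdot\eta+z\cdot\zeta)}\big).
\]
It is classical of order $m$, with leading term $\theta\,\sigma(P)$. Let $\chi\in\smooth_c(\Omega)$ equal $1$ on $\rho(\operatorname{supp}\theta)$. By Fourier inversion in $y$ alone,
\[
\theta\,\rho^*f=(2\pi)^{-\dim M}\int\theta\,e^{iy\cdot\eta}\,\widehat{\chi f}(\eta)\,d\eta,
\]
with convergence in $\smooth(N)$. Applying $P$ under the integral gives
\[
P(\theta\,\rho^*f)(y,0)=(2\pi)^{-\dim M}\int e^{iy\cdot\eta}\,p(y,0,\eta,0)\,\widehat{\chi f}(\eta)\,d\eta .
\]
The symbol estimates and the homogeneous expansion of $p$ restrict to $z=0$, $\zeta=0$. Thus $p(y,0,\eta,0)$ is a classical symbol of order $m$, with leading term $\sigma(P)(y,0,\eta,0)$ on $\Omega'$. Since the sets $\Omega'$ cover $M$, both claims follow.
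\end{proof}

\section{Operators on compact groupoids}

From now on $\maG$ is a compact Lie groupoid over $M$, with domain map $d$, range map $r$ and fibers $\maG_x=d^{-1}(x)$. Its Lie algebroid $A(\maG)$ has fibers $T_x\maG_x$. We assume that the anchor $q=Tr:A(\maG)\to TM$ is surjective.\footnote{If corners are allowed as in \cite{NWX}, the anchor is tangent to the boundary, so this assumption excludes them.} For a homogeneous function $a$ on $A^*(\maG)\setminus0$ we write $\bar q(a)=a\circ q^*$, which is a homogeneous function on $T^*M\setminus0$.

An arrow $g$ defines $R_g:\smooth(\maG_{d(g)})\to\smooth(\maG_{r(g)})$ by $R_gv(h)=v(hg)$. The space $\Psi^m(\maG)$ of \cite{NWX} consists of the smooth families $P_x\in\Psi^m(\maG_x)$ that are right invariant, meaning $R_gP_{d(g)}=P_{r(g)}R_g$. Support conditions are vacuous here. The symbol $\sigma(P)$ on $A^*_x(\maG)$ is that of $P_x$ at the unit $x$. The vector representation is defined by $r^*\pi(P)=Pr^*$.

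A metric on $A(\maG)$ gives metrics on the fibers $\maG_x$ for which every $R_g$ is an isometry. Let $\maE^\infty$ be the space of continuous families $\xi_x\in\smooth(\maG_x)$. We grade $\maE^\infty$ and $\smoothing(\maG)$ by
\[
\|\xi\|_n=\sup_x\|\xi_x\|_n,\qquad \|T\|_n=\sup_x\|T_x\|_n,
\]
and put $\Sing(\maG)=(\Psi^\infty(\maG),\smoothing(\maG),\maE^\infty)$. The first grading is that of the Sobolev modules used in \cite{DK}. No formula for the second is given there, so we apply their grading of Example \ref{manifold} to each fiber.

\subsection{Reduction to one fiber}

By right invariance, $r:\maG_x\to M$ is a submersion. Its image, the orbit of $x$, is therefore open and compact, and there are finitely many orbits. The three spaces in $\Sing(\maG)$ are direct sums over the orbits, and $\pi$ and $r^*$ act blockwise. On block diagonal operators, the grading of $\smoothing(M)$ is equivalent to the sum of the gradings of the blocks. The off-diagonal blocks of an operator $Q\in\Psi^\infty(M)$ are smoothing, so they affect neither $\sigma(Q)$ nor the smoothness of $Qu$. The theorems below can thus be checked orbit by orbit, and \emph{in their proofs we assume that there is only one orbit}.

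Fix $x_0\in M$ and put $N=\maG_{x_0}$ and $K=N\cap r^{-1}(x_0)$. The compact Lie group $K$ acts on the closed manifold $N$ from the right, freely and transitively on each fiber of $r:N\to M$. A local section $\tau:\Omega\to N$ of $r$ gives diffeomorphisms
\begin{equation}\label{charts}
\begin{aligned}
\Omega\times K&\to N\cap r^{-1}(\Omega), &\quad (y,k)&\mapsto\tau(y)k,\\
\Omega\times N&\to d^{-1}(\Omega), & (y,h)&\mapsto h\,\tau(y)^{-1}.
\end{aligned}
\end{equation}
We call a continuous operator on $\smooth(N)$ \emph{invariant} if it commutes with $R_k$ for all $k\in K$.

\begin{lem}\label{fiber}
Every invariant operator $B$ extends uniquely to a right invariant family. This family acts on $\maE^\infty$ with the same Sobolev bounds as $B$. The correspondence identifies $\Psi^m(\maG)$ with the invariant elements of $\Psi^m(N)$, and for $m=-\infty$ it preserves the grading.
\end{lem}

\begin{proof}
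We must put $B_y=R_gBR_g^{-1}$, where $g\in N$ and $r(g)=y$. This does not depend on $g$, because $R_{gk}=R_gR_k$, and it defines a right invariant family. In the second trivialization in \eqref{charts} the family is constant. Hence it preserves $\maE^\infty$, and it is a smooth pseudo-differential family if $B\in\Psi^m(N)$. The claims about norms hold because the $R_g$ are isometries.
\end{proof}

We use this identification without further comment. It shows in particular that $\Sing(\maG)$ inherits the module estimates of $\Sing(N)$.

\subsection{The vector representation as a morphism}

Define $J:\smooth(M)\to\smooth(N)$ and $L:\smooth(N)\to\smooth(M)$ by
\[
Jf=f\circ r,\qquad Lv(r(g))=\int_Kv(gk)\,dk,
\]
where $dk$ is the normalized Haar measure. Then $LJ=1$ and $JL=\int_KR_k\,dk$. In the first trivialization in \eqref{charts}, $J$ is $f\mapsto f\otimes1$ and $L$ is integration over $K$. So both are bounded on $H^j$ for $j\ge0$. They are adjoint to each other for the Riemannian density of $N$ and its push-forward to $M$. By duality, \emph{$J$ and $L$ are Sobolev bounded}.

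For any invariant operator $B$ put $\pi(B)=LBJ$. Since $B$ commutes with $JL$, we have $J\pi(B)=BJ$. As $J$ is injective, this shows that $\pi$ is multiplicative, and applying $R_g$ carries the relation to every fiber:
\begin{equation}\label{pi}
\pi(BB')=\pi(B)\pi(B'),\qquad r^*\pi(B)=Br^*.
\end{equation}
Thus $\pi$ extends the vector representation to all invariant operators.

\begin{theo}\label{morphism}
The vector representation maps $\Psi^m(\maG)$ to $\Psi^m(M)$, and $\sigma(\pi(P))=\bar q(\sigma(P))$. The triple $\beta=(\pi,\pi,r^*)$ is a direct morphism $\Sing(\maG)\to\Sing(M)$ whose module maps are tame of degree $0$.
\end{theo}

\begin{proof}
Apply Lemma \ref{descent} to $r:\maG_x\to M$ and $P_x$. At the unit $x$ the differential of $r$ is the anchor, so this gives the first sentence. The algebra and module identities are \eqref{pi}. Finally, by \eqref{ideal},
\[
\|\pi(T)\|_n=\|LTJ\|_n\le C\|T\|_n,\qquad \|r^*f\|_n=\|Jf\|_n\le C\|f\|_n.\qedhere
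\]
\end{proof}

\begin{remark}
The estimate for $\pi$ holds for each $\|\cdot\|_{j,l}$ separately, and equally with operator norms in place of Hilbert--Schmidt norms. So $\pi$ is tame for any grading assembled from these seminorms by the same rule on $N$ and on $M$.
\end{remark}

\subsection{Wavefront sets}

A distribution $u$ on $M$ gives the map $\beta^*\Theta_u(T)=r^*(\pi(T)u)$. We first decide when this map is regular. The test on eigenfunctions is adapted from \cite[Theorem 3.7]{DK}.

\begin{lem}\label{regular}
For $u\in\maD'(M)$ the following are equivalent: {\rm(a)} $u$ is smooth; {\rm(b)} $\Theta_u$ is regular; {\rm(c)} $\beta^*\Theta_u$ is regular.
\end{lem}

\begin{proof}
If $u$ is smooth and $S\in\smoothing(M)$, then $\|Su\|_n\le\|S\|_{n,-j}\|u\|_j\le C\|S\|_{n-j}$ for $n\ge2j\ge0$. This gives (b), and (b) implies (c) by Theorem \ref{morphism}.

The implication from (c) to (a) can be checked on each orbit. Let $e$ be a normalized eigenfunction of $\Lambda$ on $M$ with eigenvalue $\lambda$, and let $E$ be the orthogonal projection onto it. Then $T=JEL$ is invariant and smoothing, and $\pi(T)=E$. Given $j$, fix a sufficiently large $n$. Using $LJ=1$, then (c), then \eqref{ideal}, we get
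\[
\lambda^n|\langle u,e\rangle|=\|Eu\|_n\le C\|\beta^*\Theta_u(T)\|_n\le C\|T\|_{n-j}\le C\|E\|_{n-j}\le C\lambda^{n-j},
\]
with constants independent of $e$. The eigenfunction coefficients of $u$ decrease rapidly, so $u$ is smooth.
\end{proof}

Let $\wf(u)\subseteq T^*M\setminus0$ be the classical wavefront set, that is, the set of common zeros of the symbols $\sigma(Q)$ with $Q\in\Psi^0(M)$ and $Qu$ smooth.

\begin{theo}\label{wavefront}
For every $u\in\maD'(M)$,
\[
\WF(\beta^*\Theta_u)=\bar q^{\,-1}\big(\WF(\Theta_u)\big).
\]
The zero set of this ideal in $A^*(\maG)\setminus0$ is $q^*(\wf(u))$.
\end{theo}

\begin{proof}
We have $(\beta^*\Theta_u)\cdot P=\beta^*\Theta_{\pi(P)u}$ and $\Theta_u\cdot Q=\Theta_{Qu}$. By Lemma \ref{regular},
\[
\WF(\beta^*\Theta_u)=\{\sigma(P)\mid\pi(P)u\in\smooth(M)\},\qquad
\WF(\Theta_u)=\{\sigma(Q)\mid Qu\in\smooth(M)\},
\]
where $P$ and $Q$ have order $0$. The inclusion $\subseteq$ now follows from Theorem \ref{morphism}.

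For the converse we use successive approximation, as in \cite[\S1.3.2]{AS}. Every smooth homogeneous function on $A^*(\maG)\setminus0=(T^*N\setminus0)/K$ is a principal symbol, and asymptotic sums exist in $\Psi^\infty(\maG)$: in both cases, construct the operator on $N$ and average it over $K$. Moreover, $\bar q$ is onto in each degree, because $q^*$ embeds the cosphere bundle of $M$ as a closed submanifold of that of $A(\maG)$.

Suppose that $\bar q(a)=\sigma(Q)$ with $Qu$ smooth. Choose $P_0\in\Psi^0(\maG)$ with symbol $a$. Then choose $P_j\in\Psi^{-j}(\maG)$ inductively so that $Q-\pi(P_0+\dots+P_j)$ has order $-j-1$. If $P\sim\sum_jP_j$, then $\sigma(P)=a$ and $Q-\pi(P)$ is smoothing. Hence $\pi(P)u$ is smooth and $a\in\WF(\beta^*\Theta_u)$.

The ideal contains $\ker\bar q$, so its zeros lie in the image of $q^*$. As $\bar q$ is onto, they form the set $q^*(\wf(u))$.
\end{proof}

\section{Dynamics and propagation of singularities}

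We now compare the two evolutions. The action of $\RR$ that an operator $D$ generates on a singularity structure is built from its propagator $U_t$. It can be written as the family of direct morphisms $(\Ad U_t,\Ad U_t,U_{-t})$, where $\Ad U_t(P)=U_tPU_{-t}$. To move singularities one also uses the one-sided action
\[
T\cdot t=TU_t,\qquad(\phi\cdot t)(T)=\phi(TU_t),
\]
for which $\Theta_u\cdot t=\Theta_{U_tu}$. The next theorem covers both forms.

\begin{theo}\label{equivariance}
Let $D\in\Psi^1(\maG)$, and suppose that the operators $D_x$ have propagators, $U_t=(e^{itD_x})_x$. Then $\pi(D)$ has a propagator $V_t$, and for all $P\in\Psi^\infty(\maG)$ and $T\in\smoothing(\maG)$,
\begin{equation}\label{equi}
\pi(U_tPU_{-t})=V_t\,\pi(P)\,V_{-t},\qquad\pi(TU_t)=\pi(T)V_t,\qquad U_t\,r^*=r^*V_t .
\end{equation}
Thus $\beta$ is equivariant whenever $D$ and $\pi(D)$ generate actions on $\Sing(\maG)$ and $\Sing(M)$. They do so if $\sigma(D)$ is real.
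\end{theo}

\begin{proof}
Lemma \ref{unique} with $B=R_g$ shows that the family $U_t$ is right invariant, so $V_t=\pi(U_t)=LU_tJ$ is defined. By \eqref{pi} it is a one-parameter group, and
\[
\partial_tV_tf=\pi(iDU_t)f=i\pi(D)V_tf.
\]
Hence $V_t$ is the propagator of $\pi(D)$. The identities \eqref{equi} are now instances of \eqref{pi}.

If $\sigma(D)$ is real, so is $\sigma(\pi(D))=\bar q(\sigma(D))$, and Theorem \ref{egorov} applies on $N$ and on $M$. The operator $U_tPU_{-t}$ is invariant and pseudo-differential on $N$, so it lies in $\Psi^m(\maG)$ if $P$ does, by Lemma \ref{fiber}. All the module maps involved are tame of degree $0$, by \eqref{ideal} and Lemma \ref{fiber}.
\end{proof}

\begin{remark}
The operator $D$ is assumed elliptic in \cite[Theorem 6.4]{DK}; we need neither ellipticity nor self-adjointness. The existence of the propagators is presupposed there, since it is needed to define the actions. It is not automatic: the elliptic operator $i\Lambda$ on a closed manifold of positive dimension has no propagator.
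\end{remark}

It remains to express the result in terms of flows. Let $\sigma(D)$ be real. Its Hamiltonian flow on $T^*N\setminus0$ commutes with $K$, and so descends to a flow $\Phi_t$ on $A^*(\maG)\setminus0$. Let $\varphi_t$ be the Hamiltonian flow of $\bar q(\sigma(D))$ on $T^*M\setminus0$.

\begin{cor}
We have $\Phi_t\circ q^*=q^*\circ\varphi_t$. For every tame map $\phi:\smoothing(\maG)\to\maE^\infty$,
\[
\WF(\phi\cdot t)=\{a\circ\Phi_t\mid a\in\WF(\phi)\}.
\]
For $u\in\maD'(M)$ we have $(\beta^*\Theta_u)\cdot t=\beta^*\Theta_{V_tu}$, and the zero set of the wavefront ideal of this map is
\[
q^*\big(\wf(V_tu)\big)=\Phi_{-t}\big(q^*\wf(u)\big)=q^*\big(\varphi_{-t}\wf(u)\big).
\]
\end{cor}

\begin{proof}
Taking principal symbols in the first identity of \eqref{equi} gives $a\circ\Phi_t\circ q^*=a\circ q^*\circ\varphi_t$ for every homogeneous $a$. These functions separate points, which proves the first claim.

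For the second we follow the computation in \cite[Theorem 6.3]{DK}. If $P'=U_{-t}PU_t$, then $(\phi\cdot t)\cdot P=(\phi\cdot P')\cdot t$. The maps $T\mapsto TU_{\pm t}$ are tame of degree $0$, so this is regular exactly when $\phi\cdot P'$ is. By Theorem \ref{egorov}, $\sigma(P)=\sigma(P')\circ\Phi_t$.

The second identity of \eqref{equi} gives $(\beta^*\Theta_u)\cdot t=\beta^*\Theta_{V_tu}$. The description of the zero set follows from Theorem \ref{wavefront}, applied to $u$ and to $V_tu$, and the first two claims.
\end{proof}

\end{document}
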